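\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Lt}{\mathbb L^2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\hH}{\widehat H}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\og}{\overline\gamma}
\newcommand{\ug}{\underline\gamma}
\newcommand{\oL}{\overline L}

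\begin{document}

\title{\bf Mean Field Games of Controls:\\ A Short Proof of the Propagation of Monotonicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mou and Zhang showed that Lasry-Lions monotonicity, displacement semi-monotonicity and anti-monotonicity propagate along classical solutions of master equations for Mean Field Games of Controls with common noise. We deduce all three theorems from one martingale, by perturbing first the player and then the population. The master equation is used once, in undifferentiated form, and the third and fourth order derivatives of the solution required by the original proof need not exist. We also correct two misprints in the original hypotheses, and show by an example that the displacement theorem fails without its correction.
\end{abstract}

\noindent{\bf Keywords.} Mean field game of controls, master equation, Lasry-Lions monotonicity, displacement semi-monotonicity, anti-monotonicity

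\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 35R15, 49N80, 60H30, 91A16

\section{Introduction}

Mean Field Games (MFGs), which go back to Huang-Malham\'e-Caines \cite{HMC} and Lasry-Lions \cite{LL}, describe equilibria among many small players. When the equilibrium is unique, the value $V(t,x,\mu)$ of a player at $x$ facing the population $\mu$ is governed by the master equation; see Cardaliaguet-Delarue-Lasry-Lions \cite{CDLL} and Carmona-Delarue \cite{CD1,CD2}. In a Mean Field Game of Controls (MFGC) the players react to the joint law of states and controls; see Gomes-Voskanyan \cite{GV} and Cardaliaguet-Lehalle \cite{CL}.

A central step in solving a master equation globally is to show that a monotonicity of the terminal cost $G$ is inherited by $V(t,\cdot,\cdot)$. For MFGCs, Mou-Zhang \cite{MZ} did this for three notions: Lasry-Lions monotonicity, displacement $\lam$-monotonicity, and anti-monotonicity. Each is a quadratic inequality between a random direction $\eta$ and the two vectors
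\[
\g=\pa_{xx}V(t,\xi,\cL_\xi)\eta,\qquad \zeta=\tilde\E\big[\pa_{x\mu}V(t,\xi,\cL_\xi,\tilde\xi)\tilde\eta\big].
\]
Their proof follows Gangbo-M\'esz\'aros-Mou-Zhang \cite{GMMZ} and Mou-Zhang \cite{MZanti}. It applies $\pa_{xx}$ and $\pa_{x\mu}$ to the master equation, applies It\^o's formula to $\pa_{xx}V$ and $\pa_{x\mu}V$, and cancels the resulting derivatives of orders three and four, using up to four copies of the state.

The closest later work is Liu-Liu-Mou-Sun \cite{LLMS}. It avoids the high order derivatives for the first two notions by propagating their integral forms through the MFGC system. Additional interpolation arguments then connect its hypotheses with those of \cite{MZ}, and anti-monotonicity is not covered. Jackson-M\'esz\'aros \cite{JM} prove wellposedness in the first two regimes under conditions on the Lagrangian, by way of $N$-player systems. For standard MFGs, Bansil-M\'esz\'aros-Mou \cite{BMM} treat displacement monotonicity through forward-backward SDEs, and Bansil-M\'esz\'aros \cite{BM} relate anti-monotonicity to displacement monotonicity by canonical transformations.

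Our proof rests on the following observation. The vectors $\g$ and $\zeta$ are the first variations of the same quantity $\pa_xV(t,Y_t,\mu_t)$, one with respect to the player $Y$ and the other with respect to the population $\mu$. In the drift of this quantity, $\pa_{xx}V$ multiplies a factor that vanishes in equilibrium. Hence both variations can be computed without differentiating $\pa_{xx}V$. This gives the linear system \eqref{system}, from which the three theorems follow by algebra. We need no stochastic PDE, no passage between differential and integral monotonicity, and no derivative of $V$ other than those in the master equation. The only substantial result we quote is It\^o's formula for conditional laws.

Several ingredients are borrowed. Following $(\eta,\g,\zeta)$ along the linearized flow, and discarding a quadratic variation in the anti-monotone case, are ideas of \cite{GMMZ,MZanti,MZ}. Testing the value function of one equilibrium along another underlies the uniqueness proof of \cite{LL}. For a player in equilibrium, our Lemma \ref{lem-mart} is the adjoint equation of the stochastic maximum principle (see \cite{CD1}), whose use with monotonicity is familiar from Peng-Wu \cite{PW} and Ahuja \cite{Ahuja}.

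Theorems \ref{thm-LL}, \ref{thm-disp} and \ref{thm-anti} below are the theorems with the same numbers in \cite{MZ}, under weaker regularity of $V$. In two places a hypothesis printed in \cite{MZ} disagrees with the calculation made there: one sign in Assumption 5.1 and one matrix entry in Assumption 6.1. We state the hypotheses that the calculation gives. Remarks \ref{rem-sign} and \ref{rem-entry} give the details.

Section \ref{sect-MFGC} fixes the setting. Section \ref{sect-master} proves a general criterion for propagation and contains all the analysis. Sections \ref{sect-LL}, \ref{sect-disp} and \ref{sect-anti} check the criterion for the three monotonicities. The Appendix verifies the example concerning the sign.

\section{Mean Field Games of Controls}\label{sect-MFGC}

Fix $T>0$ and $\beta\ge0$. We work on the product of two filtered probability spaces $(\Omega_i,\{\cF^i_t\},\mathbb P_i)$, $i=0,1$, with filtration $\cF_t=\cF^0_t\otimes\cF^1_t$. The first filtration is generated by a $d$-dimensional Brownian motion $B^0$. The second is generated by an atomless $\cF^1_0$ and an independent $d$-dimensional Brownian motion $B$.

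For a random variable $Z$, we write $\cL_Z$ for the law of $Z(\omega^0,\cdot)$. This is the conditional law given the common noise, and it is the ordinary law if $Z$ is $\cF^1_T$-measurable. We put $\tilde Z:=Z(\omega^0,\tilde\omega^1)$, where $\tilde\omega^1$ runs over a copy of $\Omega_1$, and $\tilde\E$ integrates in $\tilde\omega^1$ only. Finally,
\[
\la Y,Z\ra:=\E[Y\cdot Z],\qquad \|Z\|^2:=\la Z,Z\ra,
\]
and $|A|$ is the operator norm of a matrix $A$.

The game has drift $b(x,a,\nu)$, running cost $f(x,a,\nu)$, terminal cost $G(x,\mu)$ and noise $B+\beta B^0$, where $\nu$ is the joint law of state and control. Its Hamiltonian is
\[
H(x,p,\nu):=\inf_{a\in\R^d}\big[p\cdot b(x,a,\nu)+f(x,a,\nu)\big].
\]
In \cite[Assumption 2.2]{MZ} the minimizer $\phi(x,p,\nu)$ is unique, and $\nu\mapsto\cL_{(\xi,\phi(\xi,P,\nu))}$ has a unique fixed point $\Phi(\cL_{(\xi,P)})$. One then sets
\[
\hH(x,p,\rho):=H(x,p,\Phi(\rho)),\qquad (x,p,\rho)\in\R^{2d}\times\cP_2(\R^{2d}).
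\]
Our proofs use only the function $\hH$, and not the way it arises.

\subsection{The chain rule and It\^o's formula}

Derivatives in a measure are Lions derivatives; see \cite[Chapter 5]{CD1}. A function $U(x,\mu)$ is of class $\cC^2$ if $U,\pa_xU,\pa_\mu U$ and the second order derivatives $\pa_{xx}U$, $\pa_{x\mu}U$, $\pa_{\tilde x\mu}U$, $\pa_{\mu\mu}U$ are jointly continuous. For $U(t,x,\mu)\in\cC^{1,2,2}$ we require joint continuity of these and of $\pa_tU$. Subscripts on $\hH$ denote derivatives, with the first subscript indexing rows, so that $\hH_{px}=\hH_{xp}^\top$. We split $\pa_\rho=(\pa_{\rho_1},\pa_{\rho_2})$ according to $\R^{2d}=\R^d\times\R^d$.

Suppose $\Psi(y,\rho)$ has bounded continuous first derivatives. Then $(Y,Z)\mapsto\Psi(Y,\cL_Z)$ is Lipschitz in $\Lt$. If $(Y^\e,Z^\e)=(Y,Z)+\e(Y',Z')+o(\e)$ in $\Lt$, then
\begin{equation}\label{chain}
\frac{d}{d\e}\Big|_{\e=0}\Psi(Y^\e,\cL_{Z^\e})=\pa_y\Psi(Y,\cL_Z)Y'+\tilde\E\big[\pa_\rho\Psi(Y,\cL_Z,\tilde Z)\tilde Z'\big]\quad\text{in }\Lt.
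\end{equation}
Indeed, the Lipschitz bound lets us drop the $o(\e)$, and along a straight line \eqref{chain} follows from dominated convergence.

We call $Y$ a \emph{state process with drift $v$} if $dY_t=v_tdt+dB_t+\beta dB^0_t$, where $Y_0\in\Lt(\cF_0)$ and $v$ is progressively measurable with $\int_0^T\|v_t\|^2dt<\infty$. Let $X,Y$ be state processes with drifts $u,v$, and let $U\in\cC^{1,2,2}$ have bounded second order derivatives. It\^o's formula \cite[Theorem 4.17]{CD2} states that
\begin{equation}\label{Ito}
\begin{aligned}
dU(t,Y_t,\cL_{X_t})={}&\Big(\pa_tU+\cN U+\pa_xU\cdot v_t+\tilde\E\big[\pa_\mu U(\tilde X_t)\cdot\tilde u_t\big]\Big)dt\\
&+\pa_xU\cdot dB_t+\beta\Big(\pa_xU+\tilde\E\big[\pa_\mu U(\tilde X_t)\big]\Big)\cdot dB^0_t,
\end{aligned}
\end{equation}
where the arguments $(t,Y_t,\cL_{X_t})$ are omitted on the right, and
\[
\cN U:=\operatorname{tr}\Big(\frac{1+\beta^2}{2}\Big[\pa_{xx}U+\int\pa_{\tilde x\mu}U\,d\mu\Big]+\beta^2\int\pa_{x\mu}U\,d\mu+\frac{\beta^2}{2}\iint\pa_{\mu\mu}U\,d\mu\,d\mu\Big).
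\]
Since $\pa_xU$ and $\pa_\mu U$ grow at most linearly, the stochastic integrals in \eqref{Ito} are square integrable martingales.

\section{The master equation and the monotonicities}\label{sect-master}

With $\rho:=(\mathrm{id},\pa_xV(t,\cdot,\mu))_\#\mu$, the master equation reads
\begin{equation}\label{master}
\begin{gathered}
\pa_tV+\cN V+\hH(x,\pa_xV,\rho)+\int\pa_\mu V(t,x,\mu,\tilde x)\cdot\hH_p(\tilde x,\tilde p,\rho)\,\rho(d\tilde x,d\tilde p)=0,\\
V(T,x,\mu)=G(x,\mu).
\end{gathered}
\end{equation}

\begin{assum}\label{assum-reg}
(i) $\hH\in\cC^2$, and $\hH_{xx},\hH_{xp},\hH_{pp},\hH_{x\rho},\hH_{p\rho}$ are bounded.

(ii) $V\in\cC^{1,2,2}$ solves \eqref{master} and has bounded second order derivatives.
\end{assum}

Part (i) is \cite[Assumption 3.1]{MZ}. Part (ii) is \cite[Assumption 3.6]{MZ} without its requirements on derivatives of orders three and four. In particular, \eqref{chain} applies to $\hH_x$, $\hH_p$ and $\pa_xV(t,\cdot,\cdot)$.

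\subsection{The monotonicities}

\begin{defn}\label{defn-mon}
Let $q$ be a quadratic form on $\R^{3d}$, and put $Q(\eta,\g,\zeta):=\E[q(\eta,\g,\zeta)]$. A function $U(x,\mu)$ is \emph{$Q$-monotone} if, for all $\xi,\eta\in\Lt(\cF^1_T)$,
\[
Q\Big(\eta,\ \pa_{xx}U(\xi,\cL_\xi)\eta,\ \tilde\E\big[\pa_{x\mu}U(\xi,\cL_\xi,\tilde\xi)\tilde\eta\big]\Big)\le0 .
\]
\emph{Lasry-Lions monotonicity}, \emph{displacement $\lam$-monotonicity} and \emph{$\vec\lam$-anti-monotonicity} correspond, in this order, to
\begin{align}
Q&=-\la\eta,\zeta\ra,\label{QLL}\\
Q&=-\la\eta,\g+\zeta\ra-\lam\|\eta\|^2,\label{Qdisp}\\
Q&=\lam_0\la\eta,\g\ra+\lam_1\la\eta,\zeta\ra+\|\g\|^2+\lam_2\|\zeta\|^2-\lam_3\|\eta\|^2.\label{Qanti}
\end{align}
Here $\lam\ge0$, and $\vec\lam=(\lam_0,\lam_1,\lam_2,\lam_3)$ satisfies $\lam_0,\lam_2>0$, $\lam_1\in\R$, $\lam_3\ge0$.
\end{defn}

In all three cases $q(0,\cdot,\cdot)\ge0$.

\subsection{A criterion for propagation}

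Take $\xi,\eta,\g,\zeta\in\Lt(\cF^1_T)$ and a Lipschitz map $\varphi:\R^d\to\R^d$. Evaluate the derivatives of $\hH$ at $(\xi,\varphi(\xi),\cL_{(\xi,\varphi(\xi))})$, with extra argument $(\tilde\xi,\varphi(\tilde\xi))$ for those in $\rho$, and set
\begin{equation}\label{N}
N_x:=\tilde\E\big[\hH_{x\rho_1}\tilde\eta+\hH_{x\rho_2}(\tilde\g+\tilde\zeta)\big],\qquad
N_p:=\tilde\E\big[\hH_{p\rho_1}\tilde\eta+\hH_{p\rho_2}(\tilde\g+\tilde\zeta)\big].
\end{equation}
Given also a bounded, symmetric, $\cF^1_T$-measurable matrix $S$, define $R:=\hH_{pp}\zeta+N_p$ and
\begin{equation}\label{system}
\begin{aligned}
\dot\eta&:=\hH_{px}\eta+\hH_{pp}\g+R,\\
\dot\g&:=-\hH_{xx}\eta-\hH_{xp}\g+SR,\\
\dot\zeta&:=-\hH_{xp}\zeta-N_x-SR.
\end{aligned}
\end{equation}
Let $\dot Q:=\E\big[\nabla q(\eta,\g,\zeta)\cdot(\dot\eta,\dot\g,\dot\zeta)\big]$. For now the dots are only notation.

\begin{thm}\label{thm-main}
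Let Assumption \ref{assum-reg} hold and let $q(0,\cdot,\cdot)\ge0$. Suppose $\dot Q\ge0$ for all data as above with $\g=S\eta$ and $|S|\le\sup|\pa_{xx}V|$. If $G$ is $Q$-monotone, then so is $V(t,\cdot,\cdot)$ for every $t\in[0,T]$.
\end{thm}

To prove it, consider the maps
\[
F_t(Z):=\hH_p(Z,P,\cL_{(Z,P)}),\qquad\text{where } P:=\pa_xV(t,Z,\cL_Z).
\]
They are Lipschitz in $\Lt$, uniformly in $t$. By Picard iteration, each initial value in $\Lt(\cF_0)$ determines a unique state process $X$ with drift $F_t(X_t)$. We call it an \emph{equilibrium}, and write $\mu_t:=\cL_{X_t}$ and $\rho_t:=\cL_{(X_t,\pa_xV(t,X_t,\mu_t))}$.

\begin{lem}\label{lem-mart}
Let Assumption \ref{assum-reg} hold. Let $X$ be an equilibrium (the population) and let $Y$ be any state process, with drift $v$ (the player). Put $P_t:=\pa_xV(t,Y_t,\mu_t)$ and $\Theta_t:=(Y_t,P_t,\rho_t)$. Then
\begin{equation}\label{mart}
P_t-P_0+\int_0^t\Big(\hH_x(\Theta_s)+\pa_{xx}V(s,Y_s,\mu_s)\big[\hH_p(\Theta_s)-v_s\big]\Big)ds
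\end{equation}
is a square integrable martingale.
\end{lem}

\begin{proof}
For $y\in\R^d$, the translate $Y+y$ is a state process with the same drift $v$. Put $P^y_s:=\pa_xV(s,Y_s+y,\mu_s)$. By \eqref{Ito} and \eqref{master},
\[
M^y_t:=V(t,Y_t+y,\mu_t)-V(0,Y_0+y,\mu_0)+\int_0^t\big[\hH(Y_s+y,P^y_s,\rho_s)-P^y_s\cdot v_s\big]ds
\]
is a martingale. It is continuously differentiable in $y$. Moreover $\sup_{|y|\le1}|\pa_yM^y_t|\in\Lt$, because $\pa_xV,\hH_x,\hH_p$ grow at most linearly and $\pa_{xx}V$ is bounded. So the difference quotients at $y=0$ converge in $\Lt$, and their limit \eqref{mart} is a martingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
After a shift of time it suffices to treat $t=0$. The inequality in Definition \ref{defn-mon} depends only on the law of $(\xi,\eta)$, so we may take $\xi,\eta\in\Lt(\cF^1_0)$. Let $X^\e$ be the equilibrium starting from $\xi+\e\eta$, and let $X:=X^0$, with laws $\mu_t$.

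\smallskip
{\it Step 1. The variation of the flow.} For a process $\eta_t$, put
\[
S_t:=\pa_{xx}V(t,X_t,\mu_t),\qquad \g_t:=S_t\eta_t,\qquad \zeta_t:=\tilde\E\big[\pa_{x\mu}V(t,X_t,\mu_t,\tilde X_t)\tilde\eta_t\big].
\]
For each fixed $\omega^0$, define $\dot\eta_t,\dot\g_t,\dot\zeta_t$ by \eqref{system}, from the data $X_t,\eta_t,\g_t,\zeta_t,S_t$ and $\varphi=\pa_xV(t,\cdot,\mu_t)$. By \eqref{chain}, $\dot\eta_t$ is the derivative of $F_t$ at $X_t$ in the direction $\eta_t$. It is a bounded linear function of $\eta_t\in\Lt$, so we may choose $\eta_t$ to be the adapted solution of $\eta_t=\eta+\int_0^t\dot\eta_sds$. Then $\Delta_t:=X^\e_t-X_t-\e\eta_t$ satisfies
\[
\|\Delta_t\|\le C\int_0^t\|\Delta_s\|ds+\int_0^T\big\|F_s(X_s+\e\eta_s)-F_s(X_s)-\e\dot\eta_s\big\|ds.
\]
The last integral is $o(\e)$ by dominated convergence. Gronwall's inequality gives $X^\e_t=X_t+\e\eta_t+o(\e)$ in $\Lt$, uniformly in $t$. Hence, by \eqref{chain}, the pair $(X^\e_t,\pa_xV(t,X^\e_t,\cL_{X^\e_t}))$ has derivative $(\eta_t,\g_t+\zeta_t)$ at $\e=0$, and the drift $F_t(X^\e_t)$ has derivative $\dot\eta_t$.

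\smallskip
{\it Step 2. The two variations of the martingale.} Apply Lemma \ref{lem-mart} in the two ways listed below. By Step 1 and \eqref{chain}, the $\Lt$-derivatives at $\e=0$ are as follows, with the time index omitted:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{cc|ccc}
\text{player}&\text{population}&\quad P\quad&\hH_x(\Theta)&\hH_p(\Theta)-v\\ \hline
X^\e&X&\g&\hH_{xx}\eta+\hH_{xp}\g&\quad\hH_{px}\eta+\hH_{pp}\g-\dot\eta=-R\\
X&X^\e&\zeta&\hH_{xp}\zeta+N_x&\hH_{pp}\zeta+N_p=R
\end{array}
\]
In both rows $\hH_p(\Theta)-v$ vanishes at $\e=0$, while its coefficient $\pa_{xx}V$ in \eqref{mart} is bounded and tends to $S$ in probability. Their product therefore has $\Lt$-derivative $-SR$ in the first row and $SR$ in the second. By the Lipschitz bounds, all these difference quotients are bounded in $\Lt$ uniformly in time and $\e$, so we may differentiate \eqref{mart} under the integral. Since $\Lt$-limits of martingales are martingales,
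\[
M^1_t:=\g_t-\g_0-\int_0^t\dot\g_sds\qquad\text{and}\qquad M^2_t:=\zeta_t-\zeta_0-\int_0^t\dot\zeta_sds
\]
are square integrable martingales.

\smallskip
{\it Step 3. Conclusion.} The process $\eta_t$ has no martingale part, so the ordinary product rule yields
\[
Q(\eta_T,\g_T,\zeta_T)=Q(\eta_0,\g_0,\zeta_0)+\int_0^T\E\big[\nabla q(\eta_t,\g_t,\zeta_t)\cdot(\dot\eta_t,\dot\g_t,\dot\zeta_t)\big]dt+Q(0,M^1_T,M^2_T).
\]
The last term is nonnegative because $q(0,\cdot,\cdot)\ge0$. Now apply the other two hypotheses for fixed $\omega^0$ and integrate over $\omega^0$. The condition $\dot Q\ge0$ makes the integrand nonnegative, and the $Q$-monotonicity of $G$ makes the left side nonpositive. Thus $Q(\eta_0,\g_0,\zeta_0)\le0$.
\end{proof}

\section{Propagation of Lasry-Lions monotonicity}\label{sect-LL}

In the notation \eqref{N}, the hypothesis of \cite[Section 4]{MZ} is the following.

\begin{assum}\label{assum-LL}
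For all $\xi,\eta,\g,\zeta\in\Lt(\cF^1_T)$ and all Lipschitz $\varphi$,
\begin{equation}\label{HLL}
\la\zeta,\hH_{pp}\zeta\ra-\la\eta,N_x\ra-\la\g-\zeta,N_p\ra\le0.
\end{equation}
\end{assum}

\begin{thm}\label{thm-LL}
Under Assumptions \ref{assum-reg} and \ref{assum-LL}, if $G$ is Lasry-Lions monotone, then so is $V(t,\cdot,\cdot)$ for every $t\in[0,T]$.
\end{thm}

\begin{proof}
Take $Q$ from \eqref{QLL} and substitute \eqref{system}. The terms with $\hH_{px}$ and $\hH_{xp}$ cancel, and $\la\eta,SR\ra=\la\g,R\ra$. Hence
\[
-\dot Q=\la\dot\eta,\zeta\ra+\la\eta,\dot\zeta\ra=\la\hH_{pp}\g,\zeta\ra-\la\eta,N_x\ra-\la\g-\zeta,R\ra.
\]
Since $R=\hH_{pp}\zeta+N_p$, this is the left side of \eqref{HLL}. Theorem \ref{thm-main} applies.
\end{proof}

\section{Propagation of displacement $\lam$-monotonicity}\label{sect-disp}

Let $\lam\ge0$, and write $\pi:=\g+\zeta$.

\begin{assum}\label{assum-disp}
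For all $\xi,\eta,\g,\zeta\in\Lt(\cF^1_T)$ and all Lipschitz $\varphi$,
\begin{equation}\label{Hdisp}
\la\pi+2\lam\eta,\hH_{pp}\pi+N_p\ra+2\lam\la\eta,\hH_{px}\eta\ra-\la\eta,\hH_{xx}\eta+N_x\ra\le0.
\end{equation}
\end{assum}

\begin{thm}\label{thm-disp}
Under Assumptions \ref{assum-reg} and \ref{assum-disp}, if $G$ is displacement $\lam$-monotone, then so is $V(t,\cdot,\cdot)$ for every $t\in[0,T]$.
\end{thm}

\begin{proof}
For $Q$ from \eqref{Qdisp} we have $-\dot Q=\la\pi+2\lam\eta,\dot\eta\ra+\la\eta,\dot\g+\dot\zeta\ra$. By \eqref{system},
\[
\dot\eta=\hH_{px}\eta+\hH_{pp}\pi+N_p,\qquad \dot\g+\dot\zeta=-\hH_{xx}\eta-\hH_{xp}\pi-N_x.
\]
So $-\dot Q$ is the left side of \eqref{Hdisp}, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{rem}\label{rem-sign}
Once $N_x$ and $N_p$ are expanded, \eqref{Hdisp} agrees with \cite[(5.1)]{MZ} except for the term
\[
-\E\tilde\E\big[\eta\cdot\hH_{x\rho_2}(\xi,\tilde\xi)\tilde\pi\big]=-\E\tilde\E\big[\pi\cdot\hH_{\rho_2x}(\tilde\xi,\xi)\tilde\eta\big],
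\]
which is printed there with a plus sign. The minus sign appears correctly in \cite[(4.5)]{MZ} and is lost when that identity is inserted into \cite[(5.5)]{MZ}. The two conditions coincide when $\hH_{x\rho_2}=0$, so the applications to standard MFGs in \cite{MZ} are unaffected. In general the correction cannot be omitted, as the next example shows.
\end{rem}

\begin{eg}\label{eg-sign}
Let $d=1$, $\lam=1$, $T<1$, $G(x,\mu)=-x^2/2$, and
\[
b(x,a,\cL_{(\xi,\alpha)})=a-\tfrac12\E[\xi],\qquad f(x,a,\cL_{(\xi,\alpha)})=\tfrac12(a^2+x^2)-x\E[\xi]-\tfrac12x\E[\alpha].
\]
All the printed hypotheses of \cite[Theorem 5.2]{MZ} hold, but $V(t,\cdot,\cdot)$ is not displacement $1$-monotone for any $t<T$. See the Appendix.
\end{eg}

\section{Propagation of anti-monotonicity}\label{sect-anti}

Let $\vec\lam$ be as in Definition \ref{defn-mon}. For a square matrix $A$, let $\underline\kappa(A)$ and $\overline\kappa(A)$ be the minimum and maximum of $z\cdot Az$ over unit vectors $z$. The constant $K$ below is called $L^u_{xx}$ in \cite{MZ}.

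\begin{assum}\label{assum-anti}
(i) For some constants $\oL,L_0>0$ and $\og>\ug>0$,
\begin{gather*}
|\hH_{xp}|,|\hH_{xx}|\le\og L_0,\qquad \underline\kappa(-\hH_{xp})\ge L_0,\qquad \underline\kappa(-\hH_{xx})\ge\ug L_0,\\
|\hH_{pp}|,|\hH_{x\rho_1}|,|\hH_{x\rho_2}|,|\hH_{p\rho_1}|,|\hH_{p\rho_2}|\le\oL.
\end{gather*}
(ii) Put $c:=\ug\lam_0+2\lam_3$ and $\ell:=|\lam_0-\frac12\lam_1|+\frac12|\lam_1|$. For some $K>0$,
\[
\theta:=\frac{\og(1+K)}{2\sqrt c}<1\qquad\text{and}\qquad \oL\,\overline\kappa(A_1^{-1}A_2)\le L_0,
\]
where $A_1:=\operatorname{diag}\big(4(1-\theta),\,2\lam_2,\,(1-\theta)c\big)$ and
\[
A_2:=K\begin{bmatrix}2&2+\lam_2&1\\2+\lam_2&4\lam_2&\lam_2\\1&\lam_2&0\end{bmatrix}
+\begin{bmatrix}
\lam_0+|2\lam_0-\lam_1|&\lam_0+\ell+\lam_2&\ell+2\lam_3\\
\lam_0+\ell+\lam_2&2|\lam_1|+2\lam_2&|\lam_1|+\lam_2+2\lam_3\\
\ell+2\lam_3&|\lam_1|+\lam_2+2\lam_3&|\lam_1|+2\lam_3
\end{bmatrix}.
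\]
\end{assum}

\begin{thm}\label{thm-anti}
Let Assumptions \ref{assum-reg} and \ref{assum-anti} hold, with $|\pa_{xx}V|\le K$. If $G$ is $\vec\lam$-anti-monotone, then so is $V(t,\cdot,\cdot)$ for every $t\in[0,T]$.
\end{thm}

\begin{proof}
For $Q$ from \eqref{Qanti},
\[
\dot Q=\la\lam_0\g+\lam_1\zeta-2\lam_3\eta,\dot\eta\ra+\la\lam_0\eta+2\g,\dot\g\ra+\la\lam_1\eta+2\lam_2\zeta,\dot\zeta\ra.
\]
Substituting \eqref{system} and using $S\eta=\g$, we get $\dot Q=D_1+D_2$, where
\begin{align*}
D_1:={}&-\la\lam_0\eta+2\g,\hH_{xx}\eta\ra-2\la\g,\hH_{xp}\g\ra-2\lam_2\la\zeta,\hH_{xp}\zeta\ra-2\lam_3\la\eta,\hH_{xp}\eta\ra,\\
D_2:={}&\la2S\g+(\lam_1-2\lam_2S)\zeta-2\lam_3\eta,R\ra+\la\lam_0\g+2\lam_0\zeta-2\lam_3\eta,\hH_{pp}\g\ra\\
&+(2\lam_0-\lam_1)\la\g,N_p\ra-\la2\lam_2\zeta+\lam_1\eta,N_x\ra.
\end{align*}
Let $e=(e_1,e_2,e_3):=(\|\g\|,\|\zeta\|,\|\eta\|)$. The two bounds on $\hH_{xp}$ force $\og\ge1$, so $e_1\le Ke_3\le\og Ke_3$. Also $2\og(1+K)e_1e_3\le\theta(4e_1^2+ce_3^2)$ by the definition of $\theta$. Therefore
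\begin{align*}
D_1/L_0&\ge2e_1^2+2\lam_2e_2^2+ce_3^2-2\og e_1e_3\\
&\ge4e_1^2+2\lam_2e_2^2+ce_3^2-2\og(1+K)e_1e_3\ \ge\ e\cdot A_1e.
\end{align*}
Next, $\|N_x\|,\|N_p\|\le\oL(e_1+e_2+e_3)$ and $\|R\|\le\oL(e_1+2e_2+e_3)$. By the Cauchy-Schwarz inequality,
\begin{align*}
|D_2|/\oL\le{}&\big[2Ke_1+(|\lam_1|+2\lam_2K)e_2+2\lam_3e_3\big](e_1+2e_2+e_3)\\
&+\big[\lam_0e_1+2\lam_0e_2+2\lam_3e_3\big]e_1\\
&+\big[|2\lam_0-\lam_1|e_1+2\lam_2e_2+|\lam_1|e_3\big](e_1+e_2+e_3)\ =\ e\cdot A_2e.
\end{align*}
Finally, the largest eigenvalue of the symmetric matrix $A_1^{-1/2}A_2A_1^{-1/2}$ is a real eigenvalue of $A_1^{-1}A_2$, so it is at most $\overline\kappa(A_1^{-1}A_2)\le L_0/\oL$. Hence $\dot Q\ge e\cdot(L_0A_1-\oL A_2)e\ge0$, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{rem}\label{rem-entry}
(i) In \cite[(6.4)]{MZ} the entry $\lam_0+|2\lam_0-\lam_1|=\lam_0+2|\lam_0-\frac12\lam_1|$ is printed without the factor $\frac12$. The final estimate in the proof of \cite[Theorem 6.2]{MZ} has $\lam_0+|2\lam_0-\lam_1|$, as here. Unless $0<\lam_1<\frac43\lam_0$, the printed entry is at least as large as ours, and our proof covers it as well. Inside that range, both the argument of \cite{MZ} and ours concern the corrected entry, and we make no claim about the printed one.

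(ii) The drift of $\g$ displayed in \cite[(6.7)]{MZ} differs from \eqref{system} by $(S\hH_{px}-\hH_{xp}S)\eta$, which vanishes when $d=1$. The second inequality in our estimate of $D_1$ recovers the matrix $A_1$ of \cite{MZ} in every dimension.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Example \ref{eg-sign}]
The minimizer is $\phi=-p$, so $\Phi(\cL_{(\xi,P)})=\cL_{(\xi,-P)}$. If $(m_1,m_2)$ is the mean of $\rho$, then
\[
\hH(x,p,\rho)=\tfrac12(x^2-p^2)-\big(x+\tfrac12p\big)m_1+\tfrac12xm_2 .
\]
The left side of \eqref{Hdisp} equals $-\|\pi+\eta\|^2-\E[\eta]\E[\pi]$. With the sign printed in \cite[(5.1)]{MZ} it becomes $-\|\pi+\eta\|^2\le0$. Also $G$ is displacement $1$-monotone.

Let $m$ be the mean of $\mu$. Comparing coefficients shows that
\[
V(t,x,\mu)=-\tfrac12x^2+k(t)xm+\tfrac12n(t)m^2+r(t)
\]
solves \eqref{master} if $k,n,r$ vanish at $T$ and
\[
k'=(k-1)^2,\qquad n'=(2k-1)n+k^2+k,\qquad 2r'=1+\beta^2(1-2k-n).
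\]
The first equation gives $k(t)=-(T-t)/(1-T+t)$, which is smooth on $[0,T]$, and the other two are then linear. This $V$ has all the regularity required in \cite{MZ}. However, for $\eta=1$ the form \eqref{Qdisp} takes the value $-k(t)$, which is positive for $t<T$.
\end{proof}

\end{document}
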